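\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cvl}{\xrightarrow[n\to\infty]{\mathcal L}}

\title[The parametric rate with measurement error]{The parametric rate in autoregressive models with measurement error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z_i=X_i+\eps_i$ be noisy observations of a stationary autoregression $X_i=f_{\theta^0}(X_{i-1})+\xi_i$ with unknown innovation law. Dedecker, Samson and Taupin obtained an asymptotically normal estimator of $\theta^0$ under three hypotheses: a mixing rate, the existence of a smoothing weight, and a known error law. We show that ergodicity can replace the first. For piecewise rational regression functions, such as threshold autoregressions, we reach the parametric rate without any weight. The error law may then be unknown too, for instance if there is a single piece or if the innovations have a Gaussian component. For general regression functions the last two hypotheses cannot be dropped. We find the optimal rates below the smoothness threshold, and we construct a $C^\infty$ contraction for which, with Gaussian errors, no estimator converges at a polynomial rate.
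\end{abstract}

\maketitle

{\small\noindent\textbf{AMS MSC}: Primary 62M10, 62F12, Secondary 62C20, 62J02.}

\section{Introduction}

We observe $Z_0,\ldots,Z_n$ in the model
\begin{equation}\label{model}
Z_i=X_i+\eps_i,\qquad X_i=f_{\theta^0}(X_{i-1})+\xi_i,
\end{equation}
and we wish to recover $\theta^0$, an interior point of a compact set $\Theta\subset\R^d$. Throughout, $(X_i)_{i\in\mathbb Z}$ is strictly stationary and ergodic, with $\E X_0^2<\infty$. The errors $\eps_i$ are i.i.d., centered, square integrable and independent of $(X_i)$. The law of the innovations is unknown. The usual assumption on them is
\begin{equation}\tag{$\mathbf{Ind}$}\label{Ind}
\xi_i\text{ is centered and independent of }(X_j)_{j<i}.
\end{equation}
Some of our results need only
\begin{equation}\tag{$\mathbf{M}$}\label{M}
\E(\xi_i\mid X_j,\ j<i)=0.
\end{equation}

\subsection*{Previously known results}

For a linear $f_\theta$ the observations form an ARMA process, and the error law is not needed (see Chanda \cite{Ch}). The nonlinear case was studied by Comte and Taupin \cite{CT}, and then by Dedecker, Samson and Taupin \cite{DST}. The main result of \cite{DST} (Theorems 3.2 and 3.3 of the arXiv version) is the asymptotic normality of a weighted least squares estimator under \eqref{Ind} and three further hypotheses:
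\begin{itemize}
\item[(a)] the coefficients $\alpha$ or $\tau$ of the chain satisfy a summability condition;
\item[(b)] for some weight $w$, the Fourier transforms of $wf_\theta$, $wf_\theta^2$ and their derivatives in $\theta$ remain integrable after division by the characteristic function of $\eps_0$;
\item[(c)] $\eps_0$ has a known density, whose Fourier transform has no zero.
\end{itemize}
A related deconvolution contrast was studied by El Kolei \cite{EK}. Hypothesis (b) comes from the work of Butucea and Taupin \cite{BT} on regression with errors in variables. With Gaussian errors it fails for a broken line, and the rate obtained in \cite[Example 7]{BT} is slower than any power of $n$. Butucea and Taupin single out as their main open question whether $\sqrt n$-consistency is possible for all regression functions and all error densities.

For an unknown error law, Gassiat, Le Corff and Leh\'ericy \cite{GLL} prove nonparametric identifiability and consistency. Switched linear autoregressions whose noise lies in a parametric family were treated by Hojjatinia, Lagoa and Dabbene \cite{HLD}, and the fitting of two lines under Gaussian errors by Shklyar \cite{Sh}.

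\subsection*{Our results}

We examine each of (a), (b) and (c).

Hypothesis (a) is superfluous. The estimator of \cite{DST} is asymptotically normal for every ergodic solution, even under \eqref{M}, and the series giving its covariance reduces to three terms (Theorem \ref{th1}).

For piecewise rational functions, (b) is not needed (Theorem \ref{th2}). We obtain an asymptotically normal estimator for Gaussian errors, and more generally for errors with known moments, without knowing the thresholds. Hypothesis (c) is not needed either, provided that the past is a relevant instrument. This is so for nonconstant rational functions, and in particular for all the models simulated in \cite{DST}. It is also so for threshold autoregressions whose innovations have a Gaussian component. To our knowledge, this is the first parametric rate for a noisy threshold autoregression in which neither law belongs to a parametric family.

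In general, (b) and (c) cannot be removed. Suppose that the regression function has smoothness $s$ in the Fourier scale used in (b). The optimal worst-case rate is $n^{-\min(s,\beta)/(2\beta)}$ for errors of smoothness $\beta$, and $(\log n)^{-s/2}$ for Gaussian errors (Theorems \ref{th3} and \ref{th4}). Theorem \ref{th5} shows that the parametric rate also fails pointwise, for a fixed regression function. This answers the question of \cite{BT} negatively in Model \eqref{model}. Finally, under \eqref{M} alone, a weak form of (b) is necessary function by function (Theorem \ref{th6}).

Several ingredients are borrowed. Corrected estimating functions go back to Stefanski \cite{St}, and the martingale approximation to Gordin \cite{Go}. Multiplying together the equations of the regimes is the device of Vidal \emph{et al.} \cite{V}, also used in \cite{HLD,Sh}. Hausman \emph{et al.} \cite{H} recover error moments recursively from instruments in polynomial regression, and lagged observations serve as instruments in \cite{Ch,W}. The lower bounds use high frequency perturbations as in Fan \cite{F}, and the duality argument of van der Vaart \cite{vdV}.

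Section \ref{s2} defines the estimators and Section \ref{s3} gives their asymptotic normality. Section \ref{s4} deals with slower rates and Section \ref{s5} with lower bounds. All proofs are in the Appendix.

\section{Estimation procedures}\label{s2}

\subsection{Notations}

We write $g^*(t)=\int e^{itx}g(x)dx$, and $\star$ for convolution. The characteristic functions of $\eps_0$ and $\xi_1$ are $\phi_\eps$ and $\phi_\xi$. The superscripts $(1)$ and $(2)$ denote the gradient and the Hessian in $\theta$, and $f=f_{\theta^0}$. We set
$$\cK A(x)=\E A(x+\eps_0),\qquad \cF_k=\sigma(X_{j+1},\eps_j:\ j\le k).$$
Thus $X_{k-1}$ and $Z_{k-2}$ are $\cF_{k-2}$-measurable, whereas $(\eps_{k-1},\eps_k)$ is independent of $\cF_{k-2}$. Minimizers are always chosen measurably. The letters $c$ and $C$ without index denote positive constants that may change from line to line.

\subsection{Assumptions}

The first group concerns Theorem \ref{th1}, and the other two Theorem \ref{th2}.

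\medskip
\noindent$\bullet$ \textbf{Assumptions involving a weight $w$}
\begin{itemize}
\item[$(\mathbf A)$] For each $x$, the map $\theta\mapsto f_\theta(x)$ is differentiable at $\theta^0$.
\item[$(\mathbf I)$] The function $S(\theta)=\E[w(X_0)(f_\theta-f)^2(X_0)]$ is minimal only at $\theta^0$, and $S^{(2)}(\theta^0)$ is positive definite.
\item[$(\mathbf C)$] There are known functions $B_\theta,C_\theta$ with $\cK B_\theta=wf_\theta$ and $\cK C_\theta=wf_\theta^2$. They are continuous in $\theta$ on $\Theta$, and $C^2$ on a closed ball $\Theta_1$ centered at $\theta^0$. With $\Psi_{k,\theta}=C_\theta(Z_{k-1})-2Z_kB_\theta(Z_{k-1})$,
$$\E\Big(\sup_\Theta|\Psi_{1,\theta}|+\|\Psi^{(1)}_{1,\theta^0}\|^2+\sup_{\Theta_1}\|\Psi^{(2)}_{1,\theta}\|\Big)<\infty.$$
\end{itemize}

\medskip
\noindent$\bullet$ \textbf{Assumptions for piecewise rational functions}

For $1\le j\le m$, we are given fractions $f_{j,\theta}=P_{j,\theta}/Q_{j,\theta}$. The polynomials $P_{j,\theta}$ and $Q_{j,\theta}\ne0$ have degree at most $p_j$, and their coefficients are $C^1$ in $\theta$. Put $p=p_1+\cdots+p_m$.
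\begin{itemize}
\item[$(\mathbf P_1)$] There is a partition of $\R$ into intervals $I_1<\cdots<I_m$, possibly unknown, such that $f=f_{j,\theta^0}$ on $I_j$. At $\theta^0$ the fractions are distinct and in lowest terms, $\max(\deg P_{j,\theta^0},\deg Q_{j,\theta^0})=p_j$, and $Q_{j,\theta^0}$ has no zero in the closure of $I_j$.
\item[$(\mathbf P_2)$] If $f_{j,\theta}\equiv f_{j,\theta^0}$ for all $j$, then $\theta=\theta^0$. If $\tau^\top f^{(1)}_{j,\theta^0}\equiv0$ for all $j$, then $\tau=0$.
\item[$(\mathbf P_3)$] The law of $X_0$ has no atom and charges each $I_j$. Both $X_0$ and $\eps_0$ have moments of all orders.
\end{itemize}
These assumptions imply that $\xi_1$ has moments of all orders. Let $\cP$ be the space of real polynomials $F(x,y)$ of degree at most $p$ in $x$ and $m$ in $y$, with the Euclidean norm of the coefficients.

\medskip
\noindent$\bullet$ \textbf{Assumptions on the errors}

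Either of the following will be enough.
\begin{itemize}
\item[$(\mathbf N_a)$] The moments of $\eps_0$ are known.
\item[$(\mathbf N_b)$] The law of $\eps_0$ is unknown, $\phi_\eps$ vanishes on no open interval, and for all $F\in\cP$,
\begin{equation}\label{rel}
\E[F(X_1,f(X_1))\mid X_0]=0\ \text{ a.s.}\quad\Longrightarrow\quad F(X_1,f(X_1))=0\ \text{ a.s.}
\end{equation}
\end{itemize}
Proposition \ref{prop} gives simple sufficient conditions for \eqref{rel}.

\subsection{Definition of the estimators}

Under $(\mathbf C)$ we take
\begin{equation}\label{hat}
\widehat\theta=\arg\min_{\Theta}S_n,\qquad S_n(\theta)=\frac1n\sum_{k=1}^n\Psi_{k,\theta}.
\end{equation}

We now turn to the piecewise rational case, under \eqref{Ind}. Put
$$R_{j,\theta}(x,y)=Q_{j,\theta}(x)y-P_{j,\theta}(x),\qquad R_\theta=\prod_{j=1}^mR_{j,\theta}\in\cP,\qquad R=R_{\theta^0}.$$
Then $R(x,f(x))=0$ for all $x$, wherever the thresholds are. Let $\kappa_j$ and $\lambda_j$ be the cumulants of $\eps_0$ and of $\xi_1+\eps_1$. On polynomials, define
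$$\cT F(x,y)=\E F(x+\eps_0,y+\xi_1+\eps_1)=\exp\Big(\sum_{j\ge2}\frac{\kappa_j\partial_x^j+\lambda_j\partial_y^j}{j!}\Big)F(x,y).$$
This operator is invertible and preserves the degree in each variable. Write $\widetilde F=\cT^{-1}F$. By \eqref{Ind},
\begin{equation}\label{unb}
\E[\widetilde F(Z_{k-1},Z_k)\mid\cF_{k-2}]=F(X_{k-1},f(X_{k-1})).
\end{equation}
The rule $\partial_x^j(xF)=x\partial_x^jF+j\partial_x^{j-1}F$ gives $\widetilde{xF}=\cX\widetilde F$ and $\widetilde{yF}=\cY\widetilde F$, where
$$\cX=x-\sum_{j\ge1}\frac{\kappa_{j+1}}{j!}\partial_x^j,\qquad \cY=y-\sum_{j\ge1}\frac{\lambda_{j+1}}{j!}\partial_y^j.$$

To each polynomial $F$ we attach the observable vector
$$\Gamma_k(F)=\begin{cases}\big((\cX^lF)(Z_{k-1},Z_k)\big)_{0\le l\le m(2p+1)}&\text{under }(\mathbf N_a),\\[1mm]
\big(F(Z_{k-1},Z_k)e^{itZ_{k-2}}\big)_{t\in\R}&\text{under }(\mathbf N_b).\end{cases}$$
In the second case it is an element of $\mathbb L^2(e^{-t^2}dt)$, seen as a real Hilbert space. Let $\Lambda_n=n^{-1}\sum_{k=2}^n\Gamma_k$. The point of the construction is that $\widetilde R$ can be found without knowing the cumulants, which then solve linear equations.

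\smallskip
\emph{Step 1.} Let $\widehat U$ minimize $\|\Lambda_nF\|$ over the unit sphere of $\cP$.

\smallskip
\emph{Step 2.} Estimate $\lambda_2,\ldots,\lambda_{m+1}$ by minimizing $\|\Lambda_n\cY\widehat U\|$. Then, for $l=2,\ldots,m$ in turn, estimate $\lambda_{m+l}$ by minimizing $\|\Lambda_n\cY^l\widehat U\|$, with the previous estimates plugged in. Under $(\mathbf N_b)$, and if $p\geq1$, estimate $\kappa_2,\ldots,\kappa_{2p+1}$ in the same way from $\cX^l\widehat U$, $1\le l\le p+1$. All these are linear least squares problems. Let $\widehat\cT$ be the resulting estimate of $\cT$.

\smallskip
\emph{Step 3.} Put
$$\widehat R=\frac{\widehat\cT\widehat U}{\|\widehat\cT\widehat U\|},\qquad L_n(F)=\frac1n\sum_{k=1}^n(\widehat\cT^{-1}F)(Z_{k-1},Z_k),\qquad W_{j,\theta}=\prod_{l\ne j}R_{l,\theta}^2.$$
The estimator $\check\theta$ minimizes over $\Theta$ the criterion
\begin{multline}\label{check}
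\cS_n(\theta)=\big\|R_\theta-\langle R_\theta,\widehat R\rangle\widehat R\big\|^2\\
+\sum_{j<m}\Big(L_n(xW_{j,\theta})L_n(W_{j+1,\theta})-L_n(xW_{j+1,\theta})L_n(W_{j,\theta})\Big)_+.
\end{multline}
The second term serves only to put the regimes in the right order.

\section{Asymptotic properties}\label{s3}

For a stationary sequence $T=(T_k)$ of random vectors, set
$$\Sigma(T)=\E\big(T_1T_1^\top+T_1T_2^\top+T_2T_1^\top\big).$$

\subsection{Asymptotic normality without mixing}

\begin{theo}\label{th1}
In Model \eqref{model}, assume \eqref{M}, $(\mathbf A)$, $(\mathbf I)$ and $(\mathbf C)$. Then the estimator \eqref{hat} converges to $\theta^0$ almost surely and, with $T_k=\Psi^{(1)}_{k,\theta^0}$,
$$\sqrt n(\widehat\theta-\theta^0)\cvl\mathcal N\big(0,\ S^{(2)}(\theta^0)^{-1}\Sigma(T)S^{(2)}(\theta^0)^{-1}\big).$$
\end{theo}

\begin{remark}
This contains Theorems 3.2 and 3.3 of \cite{DST}. In their setting, take
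$$B_\theta(z)=\frac1{2\pi}\mathrm{Re}\int\frac{(wf_\theta)^*(t)e^{-itz}}{\phi_\eps(-t)}dt,$$
and define $C_\theta$ likewise from $wf_\theta^2$. Their conditions $(\mathbf C_1)$--$(\mathbf C_3)$ make these functions bounded, together with two derivatives in $\theta$, and \eqref{hat} is their estimator. Each of their two dependence conditions implies ergodicity and $\E X_0^2<\infty$. Their conditions $(\mathbf C_4)$ and $(\mathbf C_5)$ are not used.

For a new case, take $f_\theta(x)=-\theta\sin x$, $\theta^0=\pi/2$ and $|\xi_1|\le1/10$. There is an ergodic solution that alternates between neighborhoods of $\pm\pi/2$, so that neither $\alpha$ nor $\tau$ tends to zero. Theorem \ref{th1} applies with $w=1$ as soon as $\phi_\eps(1)\phi_\eps(2)\neq0$.
\end{remark}

\subsection{Asymptotic normality without weight and without the error law}

\begin{theo}\label{th2}
In Model \eqref{model}, assume \eqref{Ind}, $(\mathbf P_1)$--$(\mathbf P_3)$, and either $(\mathbf N_a)$ or $(\mathbf N_b)$. Then the minimizer $\check\theta$ of \eqref{check} converges to $\theta^0$ almost surely. Moreover there is a square integrable sequence $T_k=T(Z_{k-2},Z_{k-1},Z_k)$ such that
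$$\sqrt n(\check\theta-\theta^0)=\frac1{\sqrt n}\sum_{k=2}^nT_k+o_P(1)\cvl\mathcal N(0,\Sigma(T)).$$
\end{theo}

\begin{prop}\label{prop}
Assume \eqref{Ind}, $(\mathbf P_1)$, $(\mathbf P_3)$ and $p\ge1$. Then \eqref{rel} holds in each of the following cases:
\begin{itemize}
\item[i)] $m=1$;
\item[ii)] $\xi_1$ is distributed as the sum of a nondegenerate Gaussian variable and an independent variable;
\item[iii)] $\xi_1$ has no atom and the support of $f(X_0)$ is $\R$.
\end{itemize}
\end{prop}

\begin{remark}
If $m\ge2$ and the errors are Gaussian, no weight satisfies the conditions of \cite{DST}. Indeed, $w$ and $wf$ would agree almost everywhere with entire functions, so that the relation $wf=wf_{j,\theta^0}$ would extend from $I_j$ to $\R$ for each $j$. This forces $w=0$.

Theorem \ref{th2} covers for example $f(x)=a_jx+b_j$ on $I_j$, with distinct pieces, $0<|a_j|<1$ and Gaussian innovations. The statistician need not know the thresholds, the error law, or that the innovations are Gaussian. If $f$ is continuous, the thresholds are smooth functions of the $a_j$ and $b_j$, and are therefore estimated at the parametric rate too.
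\end{remark}

\begin{remark}\label{unknown}
For general smooth functions, the error law cannot be left unknown. Take $f_\theta(x)=\theta-\cos x$. Let $V$ equal $-\pi$ or $3\pi$ with probabilities $3/4$ and $1/4$, and let $G$ be an independent standard Gaussian variable. The two choices
$$\theta^0=1,\quad X_i=\xi_i=0,\quad \eps_i\sim V+G\qquad\text{and}\qquad\theta^0=-1,\quad X_i=\xi_i\sim V,\quad \eps_i\sim G$$
give the same law to $(Z_i)$. In both, $\phi_\eps$ has no zero.
\end{remark}

\section{A more general estimator}\label{s4}

In this section the error law is known but arbitrary. We replace $(\mathbf C)$ by a condition that does not involve it.
\begin{itemize}
\item[$(\mathbf F)$] There is a finite measure $\Omega$ on $\R$ such that
$$(wf_\theta)(x)=\int e^{itx}b_\theta(t)\Omega(dt),\qquad (wf_\theta^2)(x)=\int e^{itx}c_\theta(t)\Omega(dt).$$
The functions $b_\theta(t)$ and $c_\theta(t)$ are $C^2$ in $\theta$, and uniformly bounded together with these derivatives.
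\end{itemize}
Using a cut-off similar to that of Neumann \cite{N}, put $e_n(t,z)=e^{itz}/\phi_\eps(t)$ if $|\phi_\eps(t)|\ge n^{-1/2}$, and $e_n(t,z)=0$ otherwise. Let $\widetilde\theta$ minimize over $\Theta$
$$\widetilde S_n(\theta)=\frac1n\sum_{k=1}^n\mathrm{Re}\int\big(c_\theta(t)-2Z_kb_\theta(t)\big)e_n(t,Z_{k-1})\,\Omega(dt).$$
There is no bandwidth to choose.

\begin{theo}\label{th3}
Assume \eqref{M}, $(\mathbf A)$, $(\mathbf I)$, $(\mathbf F)$ and $\Omega(\phi_\eps=0)=0$. Then
$$\widetilde\theta-\theta^0=O_P(r_n),\qquad r_n=\int\min\Big(1,\frac1{\sqrt n|\phi_\eps(t)|}\Big)\Omega(dt)\longrightarrow0.$$
Suppose in addition that $\int(1+|t|)^s\Omega(dt)<\infty$ for some $s>0$.

\textbf{1)} If $|\phi_\eps(t)|\ge c(1+|t|)^{-\beta}$ with $\beta>0$, then $r_n=O(n^{-\min(s,\beta)/(2\beta)})$.

\textbf{2)} If $|\phi_\eps(t)|\ge c\exp(-C|t|^\gamma)$ with $\gamma>0$, then $r_n=O((\log n)^{-s/\gamma})$.
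\end{theo}

\section{Lower bounds}\label{s5}

\subsection{Independent innovations}

We assume \eqref{Ind}, and that $\eps_0$ has a known density $f_\eps$. For real $u$, put
$$\Phi(u)=\sup_{|t|\ge u}\max\big(|\phi_\eps(t)|,|\phi_\eps'(t)|,|\phi_\eps''(t)|\big).$$
By the Riemann--Lebesgue lemma, $\Phi(u)\to0$ as $u\to\infty$. For a real $2\pi$-periodic function $v=\sum\widehat v_le^{ilx}$, let $|v|_s=\sum(1+|l|)^s|\widehat v_l|$. We consider the family
\begin{equation}\label{fam}
f_\theta(x)=\theta-v(x),\qquad\theta\in\Theta=[-2,2],
\end{equation}
where $v$ is known. If $|v|_s\le1$, then $|v^2|_s\le1$. Hence $(\mathbf A)$, $(\mathbf I)$ and $(\mathbf F)$ hold with $w=1$, $S(\theta)=(\theta-\theta^0)^2$ and $\int(1+|t|)^s\Omega(dt)\le3$. Define
$$\mathcal R_n=\sup_{|v|_s\le1}\ \inf_{\theta_n}\ \sup\ \E|\theta_n-\theta^0|.$$
The infimum is over all estimators, which may depend on $v$. The inner supremum is over $\theta^0$ and over the solutions of \eqref{model} with $\E\xi_1^2\le\sigma_0^2$, where $\sigma_0$ is a fixed, large enough constant.

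\begin{theo}\label{th4}
Let $s,\beta,\gamma>0$.

\textbf{1)} If $|\phi_\eps(t)|\ge c(1+|t|)^{-\beta}$ and $\Phi(u)=O(u^{-\beta})$, then $\mathcal R_n\asymp n^{-\min(s,\beta)/(2\beta)}$.

\textbf{2)} If $|\phi_\eps(t)|\ge c\exp(-C|t|^\gamma)$ and $\Phi(u)=O(\exp(-cu^\gamma))$, then $\mathcal R_n\asymp(\log n)^{-s/\gamma}$.
\end{theo}

Laplace errors correspond to $\beta=2$, and Gaussian errors to $\gamma=2$. In Theorem \ref{th4}, the least favorable function and laws depend on $n$. The next result fixes them all, and so rules out a pointwise statement like Theorem \ref{th1}. We say that the rate $n^{-a}$ is \emph{unattainable for $v$} if, for every sequence of estimators $\theta_n$ in the family \eqref{fam}, there are a value $\theta^0$ and a solution with i.i.d.\ $X_i$ under which $n^a(\theta_n-\theta^0)$ is not bounded in probability.

\begin{theo}\label{th5}
Assume that $f_\eps>0$ almost everywhere.

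\textbf{1)} There is a continuous $v$ for which every rate $n^{-a}$, $a>0$, is unattainable.

\textbf{2)} If $\Phi(u)=O(u^{-\beta})$ and $s>0$, there is a $v$ with $|v|_s\le1$ for which every rate $n^{-a}$ with $a>s/(2\beta)$ is unattainable.

\textbf{3)} If $\Phi(u)=O(u^{-\beta})$ for all $\beta$, as for Gaussian errors, there is a $v$ of class $C^\infty$, with $\|v'\|_\infty\le1/3$, for which every rate $n^{-a}$, $a>0$, is unattainable.
\end{theo}

For positive error densities of smoothness $\beta$, the parametric rate is thus available for all families of smoothness $s$ if and only if $s\ge\beta$.

\begin{remark}
In these constructions $f_{\theta^0}(X_i)=0$. The lower bounds therefore also hold in the regression model of \cite{BT}, since the responses $f_{\theta^0}(X_i)+\xi_i$ then carry no information. The laws of $X_i$ used for Theorem \ref{th4} have bounded smooth densities. Those used for Theorem \ref{th5} need not have densities, but they are weak limits of laws that do. When the regression errors have a density, the law of the observations converges in total variation along such limits. Hence the rates excluded by Theorem \ref{th5} cannot hold uniformly over design densities either.
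\end{remark}

\subsection{Martingale difference innovations}

The error law is again known and arbitrary. Let $\mu$ be a compactly supported probability and let $q$ be its convolution with the law of $\eps_0$. We call $w$ \emph{admissible} if, $\mu$-almost everywhere,
$$w=\cK A\quad\text{and}\quad wf=\cK B\qquad\text{for some }A,B\in\mathbb L^2(q).$$

\begin{theo}\label{th6}
Let $\tau\in\R^d\setminus\{0\}$. Assume that $f_{\theta^0+u\tau}=f+uv+o(u)$ uniformly on the support of $\mu$, with $v$ bounded. Assume also that $\sup|f|<a$ on this support, for some $a$ such that $\mu$ charges both $(-\infty,-a)$ and $(a,\infty)$.

Suppose that $wv=0$ $\mu$-a.e.\ for every admissible $w$. Then there is a uniformly ergodic Markov chain, satisfying \eqref{M} with parameter $\theta^0$, with the following property. For each $L>0$ and all large $n$, there is another such chain, with parameter $\theta^0+L\tau/\sqrt n$, for which the two laws of $(Z_0,\ldots,Z_n)$ are at total variation distance at most $1/2$. As $n\to\infty$, its transition density with respect to $\mu$ converges uniformly to that of the first chain.

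In particular, no estimator is locally uniformly $\sqrt n$-consistent at the first chain.
\end{theo}

\begin{remark}
Conversely, let $f_\theta=\theta v$, and let the law of $X_0$ have a bounded density with respect to $\mu$. Suppose that $w=\cK A$ and $wv=\cK B$ with $A,B\in\mathbb L^2(q)$, and that $\E(wv)(X_0)\neq0$. Then $\sum Z_kA(Z_{k-1})/\sum B(Z_{k-1})$ is asymptotically normal under \eqref{M}, by Lemma \ref{clt}.

For Gaussian errors, $\cK A$ is entire for every $A\in\mathbb L^2(q)$. So if $f_\theta(x)=\theta|x|$, $0<\theta^0<1$ and $\mu$ is uniform on $[-1,1]$, only $w=0$ is admissible. The independence of the innovations is thus what makes Theorem \ref{th2} possible.
\end{remark}

Two questions are left open. We do not know whether \eqref{rel} can be omitted from Theorem \ref{th2} when $m\ge2$. Nor do we have, under \eqref{Ind}, a function by function criterion like that of Theorem \ref{th6}.

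\appendix

\section{Two lemmas}

The process $(X_i,\eps_i)$ is ergodic, as the product of an ergodic process and an i.i.d.\ one. Let $(T_k)$ be the sequence of shifts of a square integrable function of this process, with values in a separable Hilbert space. We call it a \emph{two-step martingale difference} if $T_k$ is $\cF_k$-measurable and $\E(T_k\mid\cF_{k-2})=0$.

\begin{lem}\label{clt}
For such a sequence, $\E\|\sum_{k=1}^nT_k\|^2\le3n\E\|T_1\|^2$. In finite dimension, $n^{-1/2}\sum_{k=1}^nT_k$ converges in law to $\mathcal N(0,\Sigma(T))$.
\end{lem}

\begin{proof}
Terms whose indices differ by two or more are uncorrelated. This gives the inequality and the limiting covariance. Let $V_k=\E(T_{k+1}\mid\cF_k)$ and $D_k=T_k+V_k-V_{k-1}$. Then $(D_k)$ is a stationary, ergodic, square integrable martingale difference sequence, and $\sum_{k\le n}(T_k-D_k)=V_0-V_n$ is bounded in $\mathbb L^2$. Every sequence with these properties satisfies the central limit theorem (Billingsley \cite{B}), and the Cram\'er--Wold device concludes.
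\end{proof}

We call a random sequence \emph{linear} if it equals $n^{-1}\sum_{k\le n}T_k+o_P(n^{-1/2})$ for a two-step martingale difference $(T_k)$. Linear sequences are $O_P(n^{-1/2})$. They are stable under sums, under bounded linear maps and, in finite dimension, under $C^1$ maps vanishing at $0$.

\begin{lem}\label{ls}
Let $G_n$ be random $C^1$ maps from a neighborhood of $\vartheta^0\in\R^r$ to a Hilbert space. Assume that $G_n'$ converges almost surely and uniformly to a continuous limit, whose value $J$ at $\vartheta^0$ is nonrandom and injective. Assume that, almost surely, $\vartheta_n\to\vartheta^0$ and $\vartheta_n$ is a local minimizer of $\|G_n\|$ for large $n$. If $G_n(\vartheta^0)$ is linear, then so is $\vartheta_n-\vartheta^0$.
\end{lem}

\begin{proof}
We have $G_n'(\vartheta_n)^\top G_n(\vartheta_n)=0$ and $G_n(\vartheta_n)=G_n(\vartheta^0)+(J+o(1))(\vartheta_n-\vartheta^0)$. Hence $\vartheta_n-\vartheta^0=-\big((J^\top J)^{-1}J^\top+o(1)\big)G_n(\vartheta^0)$.
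\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{th1}}

Given $\cF_{k-2}$, the variables $Z_k$ and $\eps_{k-1}$ are independent, and $Z_k$ has mean $f(X_{k-1})$. Therefore
\begin{equation}\label{cond}
\E(\Psi_{k,\theta}-\Psi_{k,\theta^0}\mid\cF_{k-2})=w(X_{k-1})(f_\theta-f)^2(X_{k-1}).
\end{equation}
We check three points.
\begin{itemize}
\item[i)] $S_n-S_n(\theta^0)\to S$ almost surely, uniformly on $\Theta$, and $S$ is continuous.
\item[ii)] $S_n^{(2)}\to S^{(2)}$ almost surely, uniformly on $\Theta_1$, and $S^{(2)}$ is continuous.
\item[iii)] $\sqrt nS_n^{(1)}(\theta^0)$ converges in law to $\mathcal N(0,\Sigma(T))$.
\end{itemize}
Points i) and ii) follow from \eqref{cond}, the domination in $(\mathbf C)$, and the ergodic theorem for random continuous functions on a compact set. For iii), differentiate \eqref{cond} at $\theta^0$. The difference quotients on the left are dominated thanks to $(\mathbf C)$, and those on the right tend to zero by $(\mathbf A)$. Hence $\E(T_k\mid\cF_{k-2})=0$, and Lemma \ref{clt} applies.

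By i) and $(\mathbf I)$, $\widehat\theta\to\theta^0$ almost surely. By ii), for large $n$,
$$0=S_n^{(1)}(\widehat\theta)=S_n^{(1)}(\theta^0)+\big(S^{(2)}(\theta^0)+o(1)\big)(\widehat\theta-\theta^0),$$
and iii) gives the result.\qed

\subsection{Proof of Theorem \ref{th2}}

We omit the index $\theta^0$. Let $\Lambda=\E\Gamma_2$ and $U=\widetilde R/\|\widetilde R\|$. By the ergodic theorem, $\Lambda_n\to\Lambda$ almost surely on every finite dimensional space of polynomials. By \eqref{unb}, in both cases $(\mathbf N_a)$ and $(\mathbf N_b)$, the sequence $\Gamma_k(\widetilde F)$ is a two-step martingale difference whenever $R$ divides $F$. Taking $F=x^lR$ and $F=y^lR$, we get for all $l\ge0$:
\begin{equation}\label{lin}
\Lambda\cX^lU=\Lambda\cY^lU=0,\quad\text{and }\Lambda_n\cX^lU,\ \Lambda_n\cY^lU\text{ are linear.}
\end{equation}

\begin{lem}\label{ker}
The kernel of $\Lambda$ in $\cP$ is $\R U$.
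\end{lem}

\begin{proof}
Let $F\in\cP$ satisfy $\Lambda\widetilde F=0$, and put $h(x)=F(x,f(x))$. We first show that $h(X_0)=0$ almost surely.

Under $(\mathbf N_a)$, \eqref{unb} gives $\E[X_0^lh(X_0)]=0$ for $0\le l\le m(2p+1)$. On $I_j$, the function $Q_j^mh$ is a polynomial of degree at most $p+mp_j$, and $Q_j$ has constant sign. Counting the thresholds, $h$ changes sign at most $2mp+m-1$ times. So there is a nonzero polynomial $\Pi$, of at most this degree, with $\Pi h\ge0$. Since $\E(\Pi h)(X_0)=0$ and $X_0$ has no atom, $h(X_0)=0$ almost surely.

Under $(\mathbf N_b)$, \eqref{unb} and continuity in $t$ give $\phi_\eps(t)\E[h(X_1)e^{itX_0}]=0$ for all $t$. The second factor vanishes on a dense set, hence everywhere. Thus $\E[h(X_1)\mid X_0]=0$, and we apply \eqref{rel}.

By $(\mathbf P_3)$, $h$ now has infinitely many zeros in each $I_j$, so $F(x,f_j(x))\equiv0$. As $P_j$ and $Q_j$ are coprime, $R_j$ is irreducible and divides $F$, by Gauss's lemma. No two $R_j$ are proportional, so $R$ divides $F$. Since $R$ has degree exactly $p$ in $x$ and $m$ in $y$, we conclude that $F\in\R R$.
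\end{proof}

\noindent\textbf{Study of Step 1.} The sign of $\widehat U$ plays no role in Steps 2 and 3, so we assume that $\langle\widehat U,U\rangle\ge0$. Lemma \ref{ker} and compactness give $\widehat U\to U$ almost surely. Apply Lemma \ref{ls} to
$$G_n(\vartheta)=\Lambda_n\Big(\frac{U+\vartheta}{\|U+\vartheta\|}\Big),\qquad\vartheta\in U^\perp.$$
Here $J$ is the restriction of $\Lambda$ to $U^\perp$, which is injective, and $G_n(0)$ is linear by \eqref{lin}. Hence $\widehat U-U$ is linear.

\medskip
\noindent\textbf{Study of Step 2.} We treat the $\lambda_j$. The argument for the $\kappa_j$ is the same, with $(x,p)$ in place of $(y,m)$.

The polynomial $U$ has degree exactly $m$ in $y$, so $U,\partial_yU,\ldots,\partial_y^mU$ are linearly independent in $\cP$. By Lemma \ref{ker}, the vectors $\Lambda\partial_y^jU$, $1\le j\le m$, are linearly independent. Now
$$G_n(\ell_2,\ldots,\ell_{m+1})=\Lambda_n(y\widehat U)-\sum_{j=1}^m\frac{\ell_{j+1}}{j!}\Lambda_n\partial_y^j\widehat U$$
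converges almost surely to an injective affine map, which vanishes at the true cumulants by \eqref{lin}. The minimizer of $\|G_n\|$ is therefore strongly consistent. At the true cumulants, $G_n$ equals $\Lambda_n\cY U+\Lambda_n\cY(\widehat U-U)$, which is linear. By Lemma \ref{ls}, $\widehat\lambda_j-\lambda_j$ is linear for $j\le m+1$.

For $l\ge2$, the polynomial $\cY^{l-1}U$ has degree $m+l-1$ in $y$, has the same leading coefficient as $U$, and involves only $\lambda_2,\ldots,\lambda_{m+l-1}$. So $\cY^lU$ is the sum of $-\lambda_{m+l}\partial_y^mU/m!$ and of a term involving only lower cumulants. Since $\Lambda\partial_y^mU\ne0$, \eqref{lin} and induction show that $\widehat\lambda_{m+l}\to\lambda_{m+l}$ almost surely.

On $\cP$, the operator $\cT$ involves only $\kappa_2,\ldots,\kappa_p$ and $\lambda_2,\ldots,\lambda_m$. Consequently $\widehat R-R/\|R\|$ is linear, and it tends to zero almost surely. Also, if $F$ has degree at most $2p+1$ in $x$ and $2m$ in $y$, then almost surely
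$$L_n(F)\longrightarrow L(F):=\E F(X_0,f(X_0)).$$

\medskip
\noindent\textbf{Study of Step 3.} Almost surely, $\cS_n$ converges uniformly to the continuous function $\cS\ge0$ obtained by replacing $(\widehat R,L_n)$ with $(R/\|R\|,L)$.

The function $W_j(x,f(x))$ vanishes outside $I_j$, and is positive on $I_j$ except at finitely many points. Hence $L(W_j)>0$, and $x_j=L(xW_j)/L(W_j)$ lies in the interior of $I_j$. Thus $x_1<\cdots<x_m$. It follows that $\cS(\theta^0)=0$. It also follows that, for large $n$, the second term of \eqref{check} vanishes on a fixed neighborhood of $\theta^0$.

Conversely, suppose that $\cS(\theta)=0$. Then $R_\theta$ is a nonzero scalar multiple of $R$. Each $R_{j,\theta}$ has degree one in $y$, so by unique factorization it is proportional to $R_{\varsigma(j)}$, for some permutation $\varsigma$. The vanishing of the second term gives $x_{\varsigma(1)}\le\cdots\le x_{\varsigma(m)}$. So $\varsigma$ is the identity, and $\theta=\theta^0$ by $(\mathbf P_2)$. This proves that $\check\theta\to\theta^0$ almost surely.

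It remains to apply Lemma \ref{ls} to $G_n(\theta)=R_\theta-\langle R_\theta,\widehat R\rangle\widehat R$. The vector $G_n(\theta^0)$ is a smooth function of $\widehat R$ that vanishes at $R/\|R\|$, so it is linear. If $J\tau=0$, then $\tau^\top R^{(1)}\in\R R$. Substituting $y=f_j(x)$ in this relation yields
$$Q_j\;\tau^\top f_j^{(1)}\prod_{l\ne j}Q_l(f_j-f_l)\equiv0.$$
Thus $\tau^\top f_j^{(1)}\equiv0$ for all $j$, and $\tau=0$ by $(\mathbf P_2)$. So $\check\theta-\theta^0$ is linear. The corresponding $T_k$ is a linear image of $(\Gamma_k(U),\Gamma_k(\cX U),\Gamma_k(\cY U))$, and Lemma \ref{clt} ends the proof.\qed

\subsection{Proof of Proposition \ref{prop}}

Put $h(x)=F(x,f(x))$ and $H(y)=\E h(y+\xi_1)$. Both have polynomial growth. Assume that $H(f(X_0))=0$ almost surely. We first show that $H\equiv0$.

Since $p\geq1$, some piece is nonconstant. By $(\mathbf P_3)$, the zero set of $H$ is therefore uncountable. In case i), $h$ is holomorphic with polynomial growth in a strip around $\R$. In case ii), this is true of the convolution of $h$ with the Gaussian law. In both cases $H$ is real analytic, so $H\equiv0$. In case iii), $H$ is continuous by dominated convergence, because $h$ has finitely many discontinuities. It vanishes on a dense set, so again $H\equiv0$.

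As in Lemma \ref{ker}, choose a nonzero polynomial $\Pi$ with $\Pi h\ge0$. Let $\chi\ge0$ be a nonzero Schwartz function such that $\chi^*$ is supported in a compact interval on which $\phi_\xi$ has no zero. Being analytic, $\chi$ is positive almost everywhere. Since $\phi_\xi$ is $C^\infty$, there is a Schwartz function $\zeta$ with $\zeta^*\phi_\xi=(\Pi\chi)^*$, that is, $\E\zeta(x-\xi_1)=\Pi(x)\chi(x)$. By Fubini's theorem,
$$\int h\Pi\chi=\int\zeta H=0.$$
Hence $h=0$ almost everywhere. As $h$ is rational on each $I_j$, it vanishes identically.\qed

\subsection{Proof of Theorem \ref{th3}}

For $j=0,1$, let
$$\Delta_{n,j}(t)=\frac1n\sum_{k=1}^n\big(Z_k^je_n(t,Z_{k-1})-X_k^je^{itX_{k-1}}\big).$$
If $|\phi_\eps(t)|\ge n^{-1/2}$, the summands form a two-step martingale difference with $\mathbb L^2$ norm at most $C/|\phi_\eps(t)|$. Otherwise their norm is at most $C$. By Lemma \ref{clt},
\begin{equation}\label{Delta}
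\E|\Delta_{n,j}(t)|\le C\min\Big(1,\frac1{\sqrt n|\phi_\eps(t)|}\Big),
\end{equation}
with an absolute constant when $j=0$.

Let $\overline S_n(\theta)=n^{-1}\sum_k[(wf_\theta^2)(X_{k-1})-2X_k(wf_\theta)(X_{k-1})]$. By $(\mathbf F)$ and \eqref{Delta},
$$\sup_\Theta\big(|\widetilde S_n-\overline S_n|+\|\widetilde S_n^{(1)}-\overline S_n^{(1)}\|\big)\le C\int(|\Delta_{n,0}|+|\Delta_{n,1}|)\,d\Omega=O_P(r_n),$$
and $r_n\to0$ by dominated convergence. The function $\overline S_n$ is the criterion \eqref{hat} of the model without errors, in which $(\mathbf F)$ implies $(\mathbf C)$. So it satisfies points i)--iii) of the proof of Theorem \ref{th1}. Hence $\widetilde\theta$ is consistent, and
$$O_P(r_n)=\overline S_n^{(1)}(\widetilde\theta)=O_P(n^{-1/2})+\big(S^{(2)}(\theta^0)+o_P(1)\big)(\widetilde\theta-\theta^0).$$
Since $r_n\ge\Omega(\R)n^{-1/2}$, the first assertion follows.

For 1), use $\min(1,u)\le u^{\min(s,\beta)/\beta}$. For 2), split the integral at $|t|=(c'\log n)^{1/\gamma}$, with $c'$ so small that the integrand is $O(n^{-1/4})$ below this point. Above it, use Markov's inequality.\qed

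\subsection{Proof of Theorem \ref{th4}}\label{p4}

\textbf{Upper bounds.} Take
$$\theta_n=\frac1n\sum_{k=1}^n\Big(Z_k+\mathrm{Re}\sum_l\widehat v_le_n(l,Z_{k-1})\Big),$$
whose projection on $\Theta$ is $\widetilde\theta$. Then $\theta_n-\theta^0=n^{-1}\sum_k(\xi_k+\eps_k)+\mathrm{Re}\sum_l\widehat v_l\Delta_{n,0}(l)$. By \eqref{Delta}, the rates of Theorem \ref{th3} hold in mean and uniformly.

\medskip
\noindent\textbf{A family of innovation laws.} Let $g$ be the probability density proportional to the convolution of $(\sin(x/8)/x)^4$ and $(1+x^2)^{-2}$. It is even, $g(x)\asymp(1+x^2)^{-2}$, and $g^*$ is $C^2$ with support in $[-1/2,1/2]$. We assume that $\sigma_0^2\ge\int x^2g$.

Let $\mathcal U$ be the set of smooth, nonnegative, $2\pi$-periodic functions $u$ with $\widehat u_0=1$. For $u\in\mathcal U$, the function $(gu)^*(t)=\sum_l\widehat u_lg^*(t+l)$ coincides with $g^*$ near zero. So $gu$ is a centered probability density with the same variance as $g$.

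Put $q_u=(gu)\star f_\eps$. We claim that
\begin{equation}\label{low}
q_u(z)\ge c_u(1+z^2)^{-2}
\end{equation}
for $u=1$, and for all $u\in\mathcal U$ if $f_\eps>0$ almost everywhere. Indeed, for any $A>0$,
$$q_u(z)\ge c_A(1+z^2)^{-2}\int_{-A}^Au(z-e)f_\eps(e)de,$$
and in these cases the integral is a positive, continuous, periodic function of $z$ when $A$ is large.

Let $d_H^2(q,q')=\int(\sqrt q-\sqrt{q'})^2$, which is at most $\int(q-q')^2/q$. By \eqref{low}, Plancherel's identity, and the fact that the supports of the $g^*(\cdot+l)$ do not overlap, we get for $u'\in\mathcal U$
\begin{equation}\label{hell}
d_H^2(q_u,q_{u'})\le C_u\int(1+z^2)^2(q_u-q_{u'})^2dz\le C'_u\sum_l|\widehat u_l-\widehat u'_l|^2\,\Phi(|l|-1)^2.
\end{equation}
Recall also that the total variation distance between $(n+1)$-fold products is at most $\sqrt{n+1}\,d_H$.

Fix $\chi_0,\chi_1\in\mathcal U$ with disjoint supports, and a smooth $2\pi$-periodic function $\psi$ that equals $0$ on the support of $\chi_0$ and $1$ on that of $\chi_1$.

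\medskip
\noindent\textbf{Lower bounds.} For an integer $N\ge1$, let $\delta=N^{-s}/|\psi|_s\le1$ and $v(x)=\delta\psi(Nx)$, so that $|v|_s\le1$. For $b\in\{0,1\}$, take $\theta^0=b\delta$ and innovations with density $g(x)\chi_b(Nx)$. The function $f_{\theta^0}$ vanishes on the support of this density. So $X_i=\xi_i$ solves \eqref{model}, and the $Z_i$ are i.i.d.\ with density $q_{\chi_b(N\cdot)}$.

By \eqref{hell} with $u=1$, each of these two densities is within Hellinger distance $C\Phi(N-1)$ of $g\star f_\eps$. If $n\Phi(N-1)^2$ is below a small constant, the two laws of the sample are at total variation distance at most $1/2$, and then $\mathcal R_n\ge\delta/8$. We may take $N\asymp n^{1/(2\beta)}$ in case 1), and $N\asymp(\log n)^{1/\gamma}$ in case 2).

Finally, $v=0$ with Gaussian innovations gives a randomization of the Gaussian location model. Hence $\mathcal R_n\ge cn^{-1/2}$, which settles the case $s\geq\beta$.\qed

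\subsection{Proof of Theorem \ref{th5}}

We keep the notation of Section \ref{p4} and superpose the construction at infinitely many scales.

\medskip
\noindent\textbf{Adding one scale.} Fix $u\in\mathcal U$ and $b\in\{0,1\}$, and let $D(x)=u(x)(\chi_b(Nx)-1)$. Then
$$\widehat D_l=\sum_{k\ne0}(\widehat{\chi_b})_k\,\widehat u_{l-kN}.$$
Since $u$ is smooth, $\sum_{|l|\le N/2}|\widehat D_l|^2$ decreases faster than any power of $N$. Moreover $\sum_l|\widehat D_l|^2\le\|D\|_\infty^2$ is bounded in $N$. For large $N$, the function $u'=u\chi_b(N\cdot)/(1+\widehat D_0)$ belongs to $\mathcal U$, and $u'-u=(D-\widehat D_0u)/(1+\widehat D_0)$. By \eqref{hell}, for every $r>0$,
\begin{equation}\label{step}
d_H(q_u,q_{u'})\le C_{u,r}\big(\Phi(N/2-1)+N^{-r}\big).
\end{equation}

\medskip
\noindent\textbf{Construction.} We define integers $N_j$, and functions $u_\sigma\in\mathcal U$ indexed by finite binary words. Start from $u_\emptyset=1$. For $\sigma$ of length $j-1$, let $u_{\sigma b}$ be the function $u'$ built from $u_\sigma$, $b$ and $N_j$. In the three cases of the theorem, set respectively
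$$(\delta_j,\eta_j)=\big(4^{-j},\,2^{-j^2}\big),\qquad\big(N_j^{-s-1/j},\,N_j^{-\beta j/(j+1)}\big),\qquad\big(N_j^{-j-1},\,N_j^{-j^2}\big).$$
There are finitely many words at each stage. By \eqref{step}, we can therefore take $N_j$ so large that $d_H(q_{u_\sigma},q_{u_{\sigma b}})\le\eta_j$ for all of them, and that $\eta_j\le\eta_{j-1}/2$ (with $\eta_0=1$). We can also require $|\delta_j\psi(N_j\cdot)|_s\le4^{-j}$ in case 2), and $|\delta_j\psi(N_j\cdot)|_j\le4^{-j}$ in case 3). Then
$$v(x)=\sum_{j\ge1}\delta_j\psi(N_jx)$$
has the announced regularity. In each case, for every $a$ in the stated range,
\begin{equation}\label{ratio}
\delta_j\eta_j^{-2a}\longrightarrow\infty.
\end{equation}

For $\sigma\in\{0,1\}^{\mathbb N}$, put $\theta_\sigma=\sum_j\sigma_j\delta_j\in[0,1/3]$. The laws with densities $gu_{\sigma_1\cdots\sigma_j}$ are centered with a common variance. So they have a weak limit point $\nu_\sigma$, which is centered and square integrable. For every $j$, the law $\nu_\sigma$ is carried by the closed set $\{x:\psi(N_jx)=\sigma_j\}$. Hence $v=\theta_\sigma$ $\nu_\sigma$-a.s., and an i.i.d.\ sequence $X_i=\xi_i$ with law $\nu_\sigma$ solves \eqref{model} with parameter $\theta_\sigma$. Denote this model by $\PP_\sigma$.

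The densities $q_{u_{\sigma_1\cdots\sigma_j}}$ form a Cauchy sequence for $d_H$, and their limit $q_\sigma$ is the density of $Z_0$ under $\PP_\sigma$. If $\sigma$ and $\sigma'$ agree before index $j$, then
\begin{equation}\label{cyl}
d_H(q_\sigma,q_{\sigma'})\le2\sum_{l\ge j}\eta_l\le4\eta_j.
\end{equation}

\medskip
\noindent\textbf{Conclusion.} Suppose that $n^a(\theta_n-\theta_\sigma)$ is bounded in probability under every $\PP_\sigma$. Then the sets
$$E_L=\big\{\sigma:\ \PP_\sigma(n^a|\theta_n-\theta_\sigma|>L)\le1/5\text{ for all }n\big\},\qquad L\in\mathbb N,$$
cover $\{0,1\}^{\mathbb N}$. They are closed by Fatou's lemma, because $\theta_\sigma$ is continuous in $\sigma$ and, by \eqref{cyl}, so is the law of the sample in total variation. By Baire's theorem, some $E_L$ contains a cylinder.

For each large $j$, choose $\sigma$ and $\sigma'$ in this cylinder that differ only at index $j$, and let $n+1=\lfloor(8\eta_j)^{-2}\rfloor$. By \eqref{cyl}, the two laws of the sample are at distance at most $1/2$. By \eqref{ratio}, $|\theta_\sigma-\theta_{\sigma'}|=\delta_j>2Ln^{-a}$ for large $j$. The event $\{n^a|\theta_n-\theta_\sigma|\le L\}$ then has probability at least $4/5$ under $\PP_\sigma$, and at most $1/5$ under $\PP_{\sigma'}$. This is a contradiction.\qed

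\subsection{Proof of Theorem \ref{th6}}

By exponential tilting, choose two probability densities $r_+$ and $r_-$ with respect to $\mu$, bounded above and away from zero, with means $a$ and $-a$. Consider the stationary process $(J_k,X_k)$ defined as follows. Given $J_k\in\{+,-\}$, the variable $X_k$ has density $r_{J_k}$. Given $X_k$, the sign $J_{k+1}$ equals $\pm$ with probability $(1\pm f(X_k)/a)/2$. Then $(X_k)$ is a Markov chain satisfying \eqref{M}. Its transition density is bounded below, so it is uniformly ergodic.

Let $\cK^\dagger$ be the adjoint of $\cK:\mathbb L^2(q)\to\mathbb L^2(\mu)$. Thus $\cK^\dagger h(z)=\E[h(X)\mid X+\eps_0=z]$, where $X$ has law $\mu$ and is independent of $\eps_0$. Let $\mathcal H$ be the space of bounded $h$ with $\int h\,d\mu=\int xh\,d\mu=0$.

Suppose that $(A,B)\in\mathbb L^2(q)^2$ is orthogonal to $(\cK^\dagger h,\cK^\dagger(fh))$ for all $h\in\mathcal H$. Then $\cK A+f\cK B$ coincides $\mu$-a.e.\ with an affine function $\ell$. Since $\cK\ell=\ell$ and $\ell\in\mathbb L^2(q)$, the function $\cK B$ is admissible. So $v\cK B=0$, and $(A,B)$ is orthogonal to $(0,\cK^\dagger(vr_\pm))$. These two vectors therefore lie in the closure of $\{(\cK^\dagger h,\cK^\dagger(fh)):h\in\mathcal H\}$. Hence, for any $\eta>0$, there are $h_+,h_-\in\mathcal H$ with
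\begin{equation}\label{approx}
\|\cK^\dagger h_\pm\|_{\mathbb L^2(q)}+\|\cK^\dagger(fh_\pm+vr_\pm)\|_{\mathbb L^2(q)}\le\eta.
\end{equation}

For small $u$, repeat the construction with $f_{\theta^0+u\tau}$ and $r_\pm+uh_\pm$. The new chain satisfies \eqref{M} with parameter $\theta^0+u\tau$, and its transition density converges uniformly to the original one as $u\to0$. Given $J_k=j$ and the past, the pair $(Z_k,J_{k+1})$ has density
$$K_u(j;z,j')=\tfrac12\cK^\dagger\big[(1+j'f_{\theta^0+u\tau}/a)(r_j+uh_j)\big](z)$$
with respect to $q$ and counting measure. We have $K_0\ge c>0$, where $c$ does not depend on $\eta$. Moreover, uniformly in $(j,z,j')$,
$$K_u-K_0=\frac u2\Big(\cK^\dagger h_j+\frac{j'}a\cK^\dagger(fh_j+vr_j)\Big)+o(u).$$
By \eqref{approx}, the $\chi^2$ divergence of $K_u(j;\cdot)$ from $K_0(j;\cdot)$ is at most $C\eta^2u^2+o(u^2)$, with $C$ independent of $\eta$. The stationary law of $J_0$ is positive and continuous in $u$.

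Take $u=L/\sqrt n$. By the chain rule, the Kullback--Leibler divergence between the two laws of $(J_0,Z_0,\ldots,Z_n,J_{n+1})$ is at most $C\eta^2L^2+o(1)$. Forgetting the $J_k$ does not increase it. Choosing $\eta$ small and applying Pinsker's inequality completes the proof.\qed

\end{document}
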